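\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\pos}[1]{\left(#1\right)_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Exact-Quota Facility Location:\\A Sampling Theorem and Three Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In facility location with outliers, one must open facilities and serve $p$ of
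the clients at minimum total cost. Luo recently gave deterministic
polynomial-time algorithms with factors $571/376$, less than $1.853$, and
$2.16995$ for the metric, priority, and squared-metric versions. That proof
bounds two factor-revealing programs, one by tuned multipliers and interval
arithmetic, the other by a machine-checked certificate with $123{,}414$ rows.
We give a short self-contained proof that needs neither program and yields the
slightly better factors $1.51$, $1.8527$, and $2.16$.

The algorithm opens a sample of the facilities of an LP solution and then
finishes with a classical price-raising routine. A fractional facility with a
sampled neighbor can be bypassed, so the finishing routine is charged for only
a fraction of the LP opening cost. Its most elementary analysis is then good
enough. A quadratic potential fixes the sample deterministically and preserves
the quota. The only numerical inputs are three values of the exponential
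function.
\end{abstract}

\section{Introduction}
An instance of facility location with outliers consists of facilities $\F$ with
opening costs $f_i\ge0$, clients $\J$, connection costs $c_{ij}\ge0$, and a
quota $p$. A solution opens some facilities, connects $p$ clients to them, and
pays both kinds of cost.

Luo~\cite{Luo} improved the approximation factors for three versions of this
problem by stopping a price-raising process at the quota and then adding
facilities greedily. In two of the three versions, the difficult step is a
sharp bound on the prices of the greedy algorithm of Jain et al.~\cite{JMS}.
For metric costs it is the $(1.11,1.78)$ bound of Mahdian, Ye, and
Zhang~\cite{MYZ}. For squared costs it is a large computer certificate. The
final factors leave almost no room to weaken either bound.

We reverse the order of the two stages. Facilities are first sampled from an LP
solution, and the price-raising process runs afterwards. In this order the
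sample lowers the opening cost charged to the process, as well as the
connection cost. Price bounds that follow from one averaging argument then
suffice. No factor-revealing program, supermodularity, or augmentation analysis
is needed.

\subsection{Results}
In the \emph{metric} model, $c_{ij}$ is a distance. In the \emph{priority}
model, facilities have levels and clients have required levels. There $c_{ij}$
is a distance if $i$ meets the requirement of $j$, and is $\infty$ otherwise.
In the \emph{squared-metric} model, all facilities $i,i'$ and clients $j,j'$
satisfy
\[
 \sqrt{c_{i'j'}}\le\sqrt{c_{ij'}}+\sqrt{c_{ij}}+\sqrt{c_{i'j}}.
\]
The input is explicit and rational.

\begin{theorem}[Three guarantees]\label{thm:results}
Facility location with outliers has deterministic polynomial-time approximation
algorithms that serve exactly $p$ clients on every feasible instance, with factor
\begin{enumerate}
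\item $1.51$ in the metric model;
\item $1.8527$ in the priority model;
\item $2.16$ in the squared-metric model.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lccc@{}}
\toprule
Model & Before~\cite{Luo} & Luo~\cite{Luo} & Theorem~\ref{thm:results}\\
\midrule
Metric & $2$ & $571/376=1.5186\ldots$ & $1.51$\\
Priority & $3$ & $<1.853$ & $1.8527$\\
Squared metric & $9$ & $2.16995$ & $2.16$\\
\bottomrule
\end{tabular}
\caption{Factors with an exact quota. The earlier bounds are those listed in~\cite{Luo}.}
\label{tab:results}
\end{table}

As Table~\ref{tab:results} shows, this implies all of~\cite[Theorem~1.1]{Luo}.
The shorter proof has a cost in running time. Our algorithms solve linear
programs and enumerate a very large constant number of expensive facilities,
whereas Luo's are combinatorial and enumerate at most two.

\subsection{The sampling mechanism}
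We sketch the metric case. Let $(x,y)$ solve the natural LP, fix $\theta>0$,
and put $u=e^{-\theta}$.

\paragraph{Sample, then finish.}
Sample facilities independently at rate $\theta y$, so that a set of unit
$y$-mass is missed with probability $u$. Then run the greedy algorithm
of~\cite{JMS} with the sample already open. Its cost is at most that of any
fractional completion, provided that connections to unsampled facilities are
counted twice.

\paragraph{Bypass facilities that have a sampled neighbor.}
The completion keeps a fractional facility only if the sample misses the unit
of mass nearest to it. The total opening factor is therefore $\theta+u$.
Consider a fully served client at distance $1$ from all its fractional
facilities. It pays $1$ if one of them is sampled. Otherwise it pays $2$ at a
kept facility, and at most $3$ for a detour through a bypassed one. In
expectation this is at most $1+2u-u^2$, and unequal distances turn out to be no
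worse. At $\theta=1.21$ both factors are below $1.51$.

\paragraph{Meet the quota with certainty.}
The completion serves $p$ clients only on average. We create a small surplus,
and oversample the facilities that strongly influence the amount served. This
costs as much as a constant number of extra facilities. It makes the variance
small enough for the method of conditional expectations.

\subsection{Related work and the contribution}
\paragraph{Quotas and expensive facilities.}
Stopping at the quota, charging the last facility separately, and guessing
expensive facilities go back to Charikar, Khuller, Mount, and
Narasimhan~\cite{CKMN}; see also~\cite[Section~8.6]{JMS}. Our last step, in
which $h$ prepaid facilities absorb an additive error, is taken
from~\cite{Luo}. Separating fully from partly covered clients is standard in
partial covering; see~\cite{CQZ}.

\paragraph{Price routines.}
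Both finishing routines are known, and we reprove what we use.
Lemma~\ref{lem:greedy} is the elementary factor-$2$ analysis of~\cite{JMS},
written for a relaxed triangle inequality. Such inequalities were applied to
squared costs by Fernandes et al.~\cite{FMMP}, and the resulting tradeoff
between coefficients also appears in Charikar et al.~\cite{CCG}.
Lemma~\ref{lem:priority} is the algorithm of Jain and Vazirani~\cite{JV} with
the cleanup by level used in~\cite{Luo}, where it is credited to Luo, Han,
Shuai, and Wang.

\paragraph{LP rounding.}
Sampling from a scaled LP solution is classical~\cite{CS,BA}. The rule that
drops a facility once its nearest unit of mass contains an open one comes from
the iterative rounding of Byrka et al.~\cite{BGH1,BGH2}. Those papers also use
copies of equal mass and give special treatment to influential facilities.
When all clients must be served, a more delicate analysis of iterative rounding
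reaches the optimal metric factor $1.463\ldots$~\cite{OAI,HMM}; we do not use
it. Our contribution is to apply the dropping rule once, only in the analysis,
and to combine it with a price routine under an exact quota.

\paragraph{Organization.}
Section~\ref{sec:sampling} proves the sampling theorem.
Sections~\ref{sec:metric}, \ref{sec:priority}, and~\ref{sec:squared} check its
hypotheses in the three models.

\section{A sampling theorem for price routines}\label{sec:sampling}
Let $m=|\F|$, $n=|\J|$, and $\tau=\max_if_i$. The case $p=0$ is trivial, so let
$1\le p\le n$. For $S\subseteq\F$ put $r_j(S)=\min_{i\in S}c_{ij}$, with
$\min\varnothing=\infty$. Let $\cost(S)$ be $f(S)=\sum_{i\in S}f_i$ plus the sum
of the $p$ smallest values $r_j(S)$. A \emph{model} is a class of instances
closed under deleting facilities and changing opening costs.

\paragraph{The two hypotheses.}
An \emph{$(A,\beta)$ price routine}, with $A,\beta\ge1$, is a deterministic
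polynomial-time algorithm. Given a feasible instance and any $S_0\subseteq\F$,
it returns a set $S\subseteq\F$ and prices $\alpha_j\ge0$ such that
\begin{align}
 \alpha_j&\le r_j(S_0) &&(j\in\J),\tag{P1}\label{P1}\\
 \textstyle\sum_j\pos{\alpha_j-\beta c_{ij}}&\le Af_i &&(i\in\F),\tag{P2}\label{P2}\\
 \cost(S)&\le f(S_0)+\tau+(\text{sum of the $p$ smallest prices}).\tag{P3}\label{P3}
\end{align}
Connection costs are \emph{$(\lambda,\nu)$-relaxed} if they are finite and
\begin{equation}\label{eq:relaxed}
 c_{i'j'}\le\lambda(c_{ij'}+c_{ij})+\nu c_{i'j}
 \qquad(i,i'\in\F,\ j,j'\in\J).
\end{equation}
All parameters below are fixed rationals, except for $e^{-\theta}$ and the
quantities computed from it.

\begin{theorem}[Sampling theorem]\label{thm:sampling}
Suppose a model has an $(A,\beta)$ price routine. Fix $0<\theta\le2$ and put
$u=e^{-\theta}$. Choose $\mu,\sigma$ in one of two ways:
\begin{enumerate}[label=(\roman*)]
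\item $\mu=0$ and $\sigma=1$;
\item $\mu>0$ such that the model's costs are $(\beta/2,\mu)$-relaxed, and $\sigma=u$.
\end{enumerate}
Put $\kappa=(1-u)(1+\mu u)$ and assume
\begin{equation}\label{eq:side}
 (1-u)\sqrt u+\mu u\theta<\kappa,
\end{equation}
which is automatic in case~(i). Then the model has a deterministic
polynomial-time $a$-approximation for every fixed
\[
 a>a_0:=\max\{\theta+A\sigma,\ \kappa+\beta u\}.
\]
\end{theorem}

We first find a solution of cost at most $a\OPT+O(\tau)$, and remove the
additive term at the end. If $\tau=0$, opening everything is optimal, so assume
$\tau>0$.

Fix $\eps\le1/2$, the reciprocal of an integer, with
$\frac{1+\eps}{1-\eps}a_0<a$. Take integers $M'$ and $M=(1-\eps)M'\ge\max\{m,3\}$,
and put $\pi=\theta/M$ and $\rho=1-\pi$. \emph{For the rest of this section $u$
denotes $\rho^M$}, and $\sigma,\kappa,a_0$ are computed from this value. Since
$\rho^M\to e^{-\theta}$ and the hypotheses are strict, some $M=O(m)$ gives
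\begin{equation}\label{eq:large-M}
 \frac{1+\eps}{1-\eps}\,a_0\le a,\qquad
 (1-u)\rho^{(M-1)/2}+\mu u\theta\le\kappa.
\end{equation}

\paragraph{Tokens.}
Solve the following relaxation, omitting pairs with $c_{ij}=\infty$:
\[
 \min\Bigl\{\sum_if_iy_i+\sum_{i,j}c_{ij}x_{ij}:\
 0\le x_{ij}\le y_i\le1,\ \sum_ix_{ij}\le1,\ \sum_{i,j}x_{ij}=p,\ \sum_iy_i\ge1\Bigr\}.
\]
Its opening and connection costs $F,C$ satisfy $F+C\le\OPT$. Make
$\lceil M'y_i\rceil$ copies of each facility $i$, called \emph{tokens}, which
inherit its costs. The set $\T$ of tokens has $|\T|\ge M$.

Spreading $M'x_{ij}$ evenly over the tokens of $i$ gives a fractional selection
of $M'p$ token--client pairs, at most $M'$ per client, of cost $M'C$. These
cardinality constraints are laminar, so a cheapest integral selection costs no
more. Compute one, and trim it to at most $M$ pairs per client. Let $F_j$ be
the tokens paired with $j$, and put $k_j=|F_j|$ and $z_j=k_j/M$. Then
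\begin{equation}\label{eq:tokens}
 f(\T)\le M'F+m\tau,\qquad \sum_j\sum_{b\in F_j}c_{bj}\le M'C.
\end{equation}
Call $j$ \emph{full} if $k_j=M$ and \emph{partial} otherwise. Let $n_1$ count
the full clients, and let $Z$ be the sum of $z_j$ over partial clients. Only
full clients were trimmed, so $M'p\le M'n_1+MZ$. This gives the surplus
\begin{equation}\label{eq:surplus}
 \sum_jz_j=n_1+Z\ge p+\eps Z.
\end{equation}
Number the tokens of $F_j$ so that their connection costs are
$c_j(1)\le\dots\le c_j(k_j)$, and put $c_j(0)=0$.

\paragraph{Neighbor lists.}
In case~(i), give each token $b$ an empty list $N_b$. In case~(ii), let $N_b$
list the $M$ tokens $b'$ with the smallest values of
\[
 \delta(b,b')=\max_{j\in\J}\bigl(c_{b'j}-\tfrac\beta2c_{bj}\bigr),
\]
in nondecreasing order. If $b\in F_j$ and $b'$ has position $s\le k_j$ in $N_b$, then
\begin{equation}\label{eq:detour}
 c_{b'j}\le\beta c_{bj}+\mu c_j(s).
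\end{equation}
Indeed, by~\eqref{eq:relaxed}, each of the first $s$ tokens $b''$ of $F_j$ has
$\delta(b,b'')\le\frac\beta2c_{bj}+\mu c_j(s)$. So $\delta(b,b')$ obeys the same
bound, and $c_{b'j}\le\frac\beta2c_{bj}+\delta(b,b')$.

\paragraph{The completion of a sample.}
For $b\in F_j$, fix a set $B_{jb}$ of exactly $M$ tokens that contains $F_j$ and
all tokens in positions beyond $k_j$ of $N_b$. For a sample $X\subseteq\T$ define:
\begin{itemize}[itemsep=1pt]
\item $V_j$, the smallest index in $F_j$ of a token of $X$, or $0$ if there is none;
\item $W_b$, the largest position in $N_b$ of a token of $X$, or $0$ if there is none;
\item $I_{jb}$, the indicator that $X$ misses $B_{jb}$.
\end{itemize}
Thus $I_{jb}=1$ implies $V_j=0$ and $W_b\le k_j$. For $k_j\ge1$ put
$\gamma_j=z_j(1-u)/(1-\rho^{k_j})$. Convexity gives
$\rho^{k_j}=u^{z_j}\le1-z_j+z_ju$, so $\gamma_j\le1$. For $k_j=0$ put $\gamma_j=0$.

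The completion serves a fraction $\gamma_j$ of client $j$ directly if $X$ meets
$F_j$. It serves a fraction $1/M$ through each $b\in F_j$ with $I_{jb}=1$,
either at $b$ itself or by a detour. The amount served and the charges are
\begin{align*}
 Q_j(X)&=\gamma_j\one[V_j>0]+\frac1M\sum_{b\in F_j}I_{jb}\ \in[0,1],\\
 G_j(X)&=\gamma_jc_j(V_j)+\frac1M\sum_{b\in F_j}I_{jb}\bigl(\beta c_{bj}+\mu c_j(W_b)\bigr),\\
 G(X)&=\sum_jG_j(X)+\frac AM\sum_{b\in\T}f_b\one[W_b=0],
\end{align*}
where terms with $I_{jb}=0$ are omitted. Put $Q=\sum_jQ_j$.

For $q\in[0,1]^{\T}$, write $Q_j(q)$, $Q(q)$, $G_j(q)$, and $G(q)$ for the
expectations when each $b$ joins $X$ independently with probability $q_b$. They
are affine in each $q_b$. They are also exactly computable in polynomial time,
being combinations of polynomially many probabilities that $X$ misses a given
set, or contains a given token and misses a given set. Let $q^0$ be the vector
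with all entries $\pi$.

\begin{lemma}[The completion bounds the prices]\label{lem:completion}
Suppose $Q(q)\ge p$, and let $S_0$ consist of the facilities of the tokens with
$q_b>0$. Then the price routine returns $S$ with $\cost(S)\le f(S_0)+G(q)+\tau$.
\end{lemma}
\begin{proof}
Fix a sample $X$ of positive probability. All its facilities lie in $S_0$. If
$V_j>0$, then $\alpha_j\le c_j(V_j)$ by~\eqref{P1}. If $I_{jb}=1$ and $W_b>0$,
then $\alpha_j\le\beta c_{bj}+\mu c_j(W_b)$ by~\eqref{P1} and~\eqref{eq:detour}.
If $I_{jb}=1$ and $W_b=0$, use
$\alpha_j\le\beta c_{bj}+\pos{\alpha_j-\beta c_{bj}}$. For each $b$, these
positive parts sum to at most $Af_b$ by~\eqref{P2}. Hence
$\sum_j\alpha_jQ_j(X)\le G(X)$, and so $\sum_j\alpha_jQ_j(q)\le G(q)$. The
weights $Q_j(q)$ lie in $[0,1]$ and total at least $p$. The sum of the $p$
smallest prices is therefore at most $G(q)$, and~\eqref{P3} finishes the proof.
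\end{proof}

\begin{lemma}[The uniform sample]\label{lem:uniform}
For every client, $Q_j(q^0)=z_j$. Moreover,
\[
 \pi f(\T)+G(q^0)\le a_0\Bigl(\frac{\OPT}{1-\eps}+\tau\Bigr).
\]
\end{lemma}
\begin{proof}
Fix $j$ with $k=k_j\ge1$, and drop the subscript $j$ from $z$, $\gamma$, and
$c(s)$. Since $\E I_{jb}=u$, we have $Q_j(q^0)=z(1-u)+zu=z$.

For $1\le s\le k$, the event $V_j=s$ has probability $\pi\rho^{s-1}$. Given
$I_{jb}=1$, the tokens outside $B_{jb}$ are still independent. So $W_b$ is
stochastically at most the index of the last success in $k$ independent trials
of probability $\pi$, and that index equals $s$ with probability
$\pi\rho^{k-s}$. As $c(\cdot)$ is nondecreasing,
\[
 G_j(q^0)\le\sum_{s=1}^k\Bigl(\frac{\beta u}M+g_s\Bigr)c(s),
 \qquad g_s=\pi\bigl(\gamma\rho^{s-1}+\mu zu\rho^{k-s}\bigr).
\]

We claim that both the mean and the last term of the convex sequence
$g_1,\dots,g_k$ are at most $\kappa/M$. For the mean,
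\[
 \sum_sg_s=(1-\rho^k)(\gamma+\mu zu)\le z(1-u)(1+\mu u)=k\kappa/M.
\]
For the last term, the AM--GM inequality gives
$1-\rho^k=\pi\sum_s\rho^{s-1}\ge k\pi\rho^{(k-1)/2}$. Therefore
\[
 Mg_k\le(1-u)\rho^{(k-1)/2}+\mu u\pi k.
\]
The right side is convex in $k$. It is at most $\kappa$ at $k=1$, because
$\pi\le1-u$, and at $k=M$, by~\eqref{eq:large-M}. This proves the claim.

By convexity and $g_k\le\kappa/M$, the indices with $g_s>\kappa/M$ are exactly
those below some $s_0\le k$. Consequently
\[
 \sum_s(g_s-\kappa/M)\,c(s)\le c(s_0)\sum_s(g_s-\kappa/M)\le0,
\]
and $G_j(q^0)\le\frac{\kappa+\beta u}M\sum_sc(s)$. Finally $\Pr[W_b=0]=\sigma$, so
\[
 \pi f(\T)+G(q^0)\le\frac{\theta+A\sigma}Mf(\T)
   +\frac{\kappa+\beta u}M\sum_j\sum_{b\in F_j}c_{bj}.
\]
Apply~\eqref{eq:tokens}, $M'/M=1/(1-\eps)$, and $M\ge m$.
\end{proof}

The vector $q^0$ meets the quota, but its support is too expensive to open. The
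next lemma makes the support cheap.

\begin{lemma}[Fixing the sample]\label{lem:fix}
Put $R=8/\eps^3$ and $\Gamma=\pi f(\T)+G(q^0)+4R\tau$. In polynomial time one can
find $q$ with
\[
 Q(q)\ge p,\qquad \sum_{b:\,q_b>0}f_b+G(q)\le(1+\eps)\Gamma.
\]
\end{lemma}
\begin{proof}
For a full client, $\gamma_j=1$ and $B_{jb}=F_j$, so $Q_j$ is identically $1$.
Adding or removing a token $b$ therefore changes $Q(X)$ by at most
\[
 w_b=\sum_{j\text{ partial}}\Bigl(\one[b\in F_j]
      +\frac1M\sum_{b'\in F_j}\one[b\in B_{jb'}]\Bigr),
 \qquad\text{and}\qquad \pi\sum_bw_b=2\theta Z\le4Z.
\]
In particular $|\partial Q/\partial q_b|\le w_b$. Put
\[
 \pi_b=\min\{1,\ \pi(1+Rw_b/Z)\},\qquad \Lambda=2\Gamma/(\eps Z)^2.
\]
(If $Z=0$, then $Q$ is constant and at least $p$. In that case take $\pi_b=\pi$
and $\Lambda=0$, and ignore the variances below.) Note that
$\sum_b\pi_bf_b\le\pi f(\T)+4R\tau$.

Start from $q=q^0$, and decide the coordinates one at a time using the potential
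\[
 \Phi=\sum_{b\text{ undecided}}\pi_bf_b+\sum_{b\text{ decided},\ q_b>0}f_b
      +G(q)+\Lambda\bigl(Q(q)-Q(q^0)\bigr)^2.
\]
Initially $\Phi\le\Gamma$. Suppose $q_b$ were set to $\pi/\pi_b$ with probability
$\pi_b$, and to $0$ otherwise. Its mean would remain $\pi$. Its variance would
be $0$ if $\pi_b=1$, and at most $\pi/(1+Rw_b/Z)$ otherwise. Since $G$ and $Q$
are affine in $q_b$, the expected increase of $\Phi$ would be at most
\[
 \Lambda\operatorname{Var}(q_b)\,w_b^2\le\Lambda\pi Zw_b/R.
\]
Choose the possible outcome with the smaller potential. In the end,
\[
 \Phi\le\Gamma+4\Lambda Z^2/R\le(1+\eps)\Gamma.
\]
All terms of $\Phi$ are nonnegative, so the cost bound follows. Also
$\Phi\le2\Gamma$ and $\Gamma>0$ force $|Q(q)-Q(q^0)|\le\eps Z$. By
Lemma~\ref{lem:uniform} and~\eqref{eq:surplus}, $Q(q)\ge p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
The three lemmas and~\eqref{eq:large-M} give a polynomial-time algorithm with
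\begin{equation}\label{eq:additive}
 \cost(S)\le(1+\eps)\Gamma+\tau\le a\OPT+L\tau,
\end{equation}
where $L=2(a+4R)+1$ is a constant. We have $a>\theta+e^{-\theta}\ge1$, so we can
fix an integer $h\ge L/(a-1)$.

Evaluate every set of fewer than $h$ facilities. Then, for each set $H$ of $h$
facilities, delete the facilities outside $H$ that cost more than
$\min_{i\in H}f_i$, and make those in $H$ free. Run the algorithm above if this
instance is feasible. Return the best set found, measured in the original
costs, and connect its $p$ cheapest clients.

An optimum with fewer than $h$ facilities is found directly. Otherwise let $H$
be its $h$ most expensive facilities, and put $P=f(H)$. The modified instance
has optimum at most $\OPT-P$ and largest opening cost at most $P/h$.
By~\eqref{eq:additive}, its output has original cost at most
\[
 a(\OPT-P)+LP/h+P\le a\OPT.\qedhere
\]
\end{proof}

The remaining sections use the theorem with the following parameters.
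\begin{center}
\begin{tabular}{@{}lccccccc@{}}
\toprule
Model & Case & $A$ & $\beta$ & $\mu$ & $\theta$ & Opening factor & Connection factor\\
\midrule
Metric & (ii) & $1$ & $2$ & $1$ & $1.21$ & $\theta+u$ & $1+2u-u^2$\\
Priority & (i) & $1$ & $3$ & $0$ & $0.8526$ & $\theta+1$ & $1+2u$\\
Squared metric & (ii) & $5/3$ & $20/3$ & $5/2$ & $1.91$ & $\theta+\frac53u$
 & $1+\frac{49}6u-\frac52u^2$\\
\bottomrule
\end{tabular}
\end{center}

\section{Metric facility location: greedy prices}\label{sec:metric}
We analyze the greedy algorithm of~\cite{JMS}, started from $S_0$. Allowing
relaxed costs takes no extra work and will cover the squared-metric model too.

\begin{lemma}\label{lem:greedy}
For $\nu\ge1$ and $\lambda\ge0$, instances with $(\lambda,\nu)$-relaxed costs have
a $(\nu,\lambda+\nu)$ price routine.
\end{lemma}
\begin{proof}
Start with $S=S_0$ and raise a clock $t$ from $0$. Write $v_j=\min\{t,r_j(S)\}$.
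Whenever a facility $i\notin S$ has $\sum_j\pos{v_j-c_{ij}}=f_i$, add it to $S$,
one facility at a time. Each $v_j$ is continuous between additions and cannot
rise at an addition, so at all times
\begin{equation}\label{eq:offers}
 \sum_j\pos{v_j-c_{ij}}\le f_i\qquad(i\in\F).
\end{equation}
Let $\alpha_j$ be the first time at which $r_j(S)\le t$, and continue until all
prices are defined. Then~\eqref{P1} holds. There are at most $m$ additions, and
each occurs at a root of a piecewise-linear equation in the input data. The
process therefore takes polynomial time.

\smallskip\noindent\emph{The price bound.}
Fix $i$. Number the clients with $\alpha_j>(\lambda+\nu)c_{ij}$ as $1,\dots,k$ in
nondecreasing order of price. For $l\le k$, consider the state in which the
clock has just reached $\alpha_l>0$, before any addition at that time. Clients
$j\ge l$ have $r_j(S)\ge\alpha_l$, so $\alpha_l=v_j\le\nu v_j$. For $j<l$,
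\[
 \alpha_l\le\nu v_j+\lambda(c_{ij}+c_{il}).
\]
This is clear if $v_j=\alpha_l$. Otherwise $v_j=c_{i'j}$ for some $i'\in S$, and
we apply~\eqref{eq:relaxed} to $\alpha_l\le c_{i'l}$. Sum over $j\le k$ and
use~\eqref{eq:offers}:
\[
 k\alpha_l\le\nu f_i+\nu\sum_{j\le k}c_{ij}+\lambda\sum_{j<l}(c_{ij}+c_{il}).
\]
Now sum over $l\le k$. Each $c_{ij}$ occurs $k-1$ times in the last sums, so
$\sum_{l\le k}\alpha_l\le\nu f_i+(\lambda+\nu)\sum_{j\le k}c_{ij}$. This
is~\eqref{P2}.

\smallskip\noindent\emph{Stopping at the quota.}
An addition leaves $f(S)+\sum_jv_j$ unchanged. Between additions, this quantity
grows at rate $|\{j:\alpha_j>t\}|$. Hence
\begin{equation}\label{eq:account}
 f(S)+\sum_jv_j=f(S_0)+\sum_j\min\{t,\alpha_j\}.
\end{equation}
Return the set $S$ held at the first moment when at least $p$ clients have
$r_j(S)\le t$. The clock then shows the $p$th smallest price, say $T$. If an
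addition caused this moment, let $S^-$ be the set just before it; otherwise let
$S^-=S$.

Fewer than $p$ clients have $r_j(S^-)<T$. Extend them to a set $K$ of $p$ clients
with $r_j(S)\le T$. In the state $(S^-,T)$ we have $v_j\ge r_j(S)$ on $K$ and
$v_j=T$ outside $K$. By~\eqref{eq:account},
\[
 \cost(S)\le\tau+f(S^-)+\sum_{j\in K}v_j
 =\tau+f(S_0)+\sum_j\min\{T,\alpha_j\}-(n-p)T.
\]
The last two terms together equal the sum of the $p$ smallest prices, which
gives~\eqref{P3}.
\end{proof}

\begin{theorem}\label{thm:metric}
The metric model has a deterministic polynomial-time $1.51$-approximation.
\end{theorem}
\begin{proof}
Metric costs are $(1,1)$-relaxed. So there is a $(1,2)$ price routine, and
case~(ii) of Theorem~\ref{thm:sampling} applies with $\mu=1$. For $\theta=1.21$
we have $0.2981<u<0.2982$. The left side of~\eqref{eq:side} is below $0.75$, and
$\kappa=1-u^2>0.91$. Finally, $\theta+u<1.509$ and $\kappa+2u<1.508$.
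\end{proof}

\section{Priority facility location: primal-dual prices}\label{sec:priority}
A detour may end at a facility whose level is too low, so here we use case~(i),
which has no neighbor lists. The price routine runs the algorithm of~\cite{JV}
on tripled connection costs.

\begin{lemma}\label{lem:priority}
The priority model has a $(1,3)$ price routine.
\end{lemma}
\begin{proof}
Raise the prices of all unfrozen clients together from $0$. Client $j$
contributes $\pos{\alpha_j-3c_{ij}}$ to facility $i$, and is a \emph{contributor}
if this amount is positive. There are two kinds of events.
\begin{enumerate}
\item Freeze $j$ when $\alpha_j=r_j(S_0)$, or when $\alpha_j\ge3c_{ij}$ for some
facility $i$ already declared tight. In the second case, call $i$ its witness.
\item Declare $i$ tight when its contributions total $f_i$.
\end{enumerate}
Process events one at a time, giving precedence to freezing. Stop as soon as the
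set $K$ of frozen clients has size $p$, which happens because the instance is
feasible. Unfrozen clients keep their current prices. There are at most $m+n$
events, and each multiplies a common denominator by at most $n$, so the time is
polynomial.

Property~\eqref{P1} is immediate. Contributions to a tight facility stop
growing, which gives~\eqref{P2}. The clients of $K$ have the $p$ smallest prices.
By the precedence rule, $K$ contains all contributors of every tight facility
except possibly the last one declared.

Scan the tight facilities from highest level to lowest, and keep each one that
shares no contributor with a facility already kept. Let $S$ consist of $S_0$ and
the kept facilities. Contributions from $K$ pay for all kept facilities but at
most one. For~\eqref{P3}, it remains to show that each $j\in K$ can pay for its
contribution to kept facilities and for its connection out of $\alpha_j$.

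If $j$ contributes to a kept facility $i$, then $i$ is unique, and the two
payments total $(\alpha_j-3c_{ij})+c_{ij}\le\alpha_j$. Otherwise we need
$r_j(S)\le\alpha_j$. This is clear if $j$ froze at $r_j(S_0)$ or has a kept
witness. So suppose its witness $i$ was discarded. Then $i$ shares a contributor
$j'$ with a kept facility $i'$ of at least the same level, and $i'$ may serve
$j$. The price of $j'$ stopped rising no later than the time $i$ became tight,
so $\alpha_{j'}\le\alpha_j$. Each of $c_{ij}$, $c_{ij'}$, and $c_{i'j'}$ is thus
at most $\alpha_j/3$, and $c_{i'j}\le\alpha_j$.
\end{proof}

\begin{theorem}\label{thm:priority}
The priority model has a deterministic polynomial-time $1.8527$-approximation.
\end{theorem}
\begin{proof}
Use case~(i) of Theorem~\ref{thm:sampling} with $\theta=0.8526$. Then
$u<0.42631$, so $\theta+1=1.8526$ and $\kappa+3u=1+2u<1.85262$. If only one level
may be open at a location, keep the highest; this does not increase the cost.
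\end{proof}

\section{Squared-metric facility location: two choices of weights}\label{sec:squared}
No new routine is needed. By the Cauchy--Schwarz inequality,
\[
 (x+y+z)^2\le\lambda x^2+\lambda y^2+\nu z^2
 \qquad\text{whenever }\lambda,\nu>0\text{ and }2/\lambda+1/\nu=1.
\]
Squared-metric costs are therefore both $(5,\frac53)$-relaxed and
$(\frac{10}3,\frac52)$-relaxed.

\begin{theorem}\label{thm:squared}
The squared-metric model has a deterministic polynomial-time $2.16$-approximation.
\end{theorem}
\begin{proof}
With the first pair, Lemma~\ref{lem:greedy} gives a $(\frac53,\frac{20}3)$ price
routine. The second pair shows that case~(ii) of Theorem~\ref{thm:sampling}
applies with $\mu=\frac52$. For $\theta=1.91$ we have $0.1480<u<0.1481$ and
$1.167<\kappa<1.168$. The left side of~\eqref{eq:side} is below $1.04$. Finally,
$\theta+\frac53u<2.157$ and $\kappa+\frac{20}3u<2.156$.
\end{proof}

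Theorems~\ref{thm:metric}, \ref{thm:priority}, and~\ref{thm:squared} together
prove Theorem~\ref{thm:results}.

\end{document}
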